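\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand\unit{\mathbf{1}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cC{\mathcal{C}}
\newcommand\cD{\mathcal{D}}
\newcommand\cE{\mathcal{E}}
\newcommand\cI{\mathcal{I}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cR{\mathcal{R}}
\newcommand\cS{\mathcal{S}}
\newcommand\cT{\mathcal{T}}
\newcommand\cZ{\mathcal{Z}}
\newcommand\CC{\mathbb{C}}
\newcommand\ZZ{\mathbb{Z}}
\newcommand\apiv{\mathsf{p}}
\newcommand\op{\mathrm{op}}
\newcommand\rev{\mathrm{rev}}
\newcommand\br{\mathrm{br}}
\newcommand\lev{\widetilde{\operatorname{ev}}}
\DeclareMathOperator{\ev}{ev}
\DeclareMathOperator{\coev}{coev}
\DeclareMathOperator{\Bord}{Bord}
\DeclareMathOperator{\Vect}{Vect}
\DeclareMathOperator{\Tens}{Tens}
\DeclareMathOperator{\BrTens}{BrTens}
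\DeclareMathOperator{\BrFus}{BrFus}
\DeclareMathOperator{\Alg}{Alg}
\DeclareMathOperator{\Or}{Or}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Rep}{Rep}
\DeclareMathOperator{\FPdim}{FPdim}

\newtheorem{theoremA}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Orientation structures on rigid monoidal and braided categories}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
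We determine the orientation structures, in the sense of the Cobordism Hypothesis, on rigid monoidal and rigid braided categories. For monoidal categories, the $SO(2)$-structures are exactly the twisted pivotal structures, as conjectured by Ha\"ioun, Stewart and Sytilidis following Douglas, Schommer-Pries and Snyder. For braided categories we introduce twisted ribbon structures, in which the twist acts on an invertible module category, and prove that they are exactly the $SO(3)$-structures.

We then show that in the braided fusion case orientation structures always exist. Every braided fusion category over $\CC$ is Morita equivalent to a ribbon fusion category, and its fully extended framed 4-TQFT descends to oriented manifolds. No pivotal structure is assumed.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
A field theory built from a tensor category needs more input than the category itself. String nets use a pivotal structure, while skein modules of 3-manifolds and Crane--Yetter theory use a ribbon structure. The Cobordism Hypothesis \cite{BaezDolan, Lurie} explains the role of these choices. An $n$-dualizable object defines a fully extended framed $n$-TQFT, and the ways to make this theory independent of the framing are the homotopy fixed point structures for an action of $SO(n)$. We call them \emph{$SO(n)$-structures}, or orientation structures.

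Dualizability is well understood \cite{DSPS, BJS}. Rigid monoidal categories are 2-dualizable in the Morita 3-category $\Tens$. Rigid braided categories are 3-dualizable in the Morita 4-category $\BrTens$, and braided fusion categories are 4-dualizable. Much less is known about orientation structures. The action of $SO(n)$ is defined indirectly, and a fixed point may involve Morita equivalences, so there is no reason for it to come from a pivotal or a ribbon structure.

Ha\"ioun, Stewart and Sytilidis \cite{HSS} showed that this freedom matters. They built oriented string net theories from \emph{twisted pivotal structures}, including on categories which are not pivotal. They conjecture, after \cite{SP, DSPS}, that these are all the $SO(2)$-structures. They also ask what a general $SO(3)$-structure on a braided category is. This question lies behind their project, which aims to describe Witten--Reshetikhin--Turaev theory as a quantum Borel boundary condition for an abelian bulk theory.

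We answer both questions, and then ask when orientation structures exist.

\subsection*{Results}
Rigidity is understood in the sense of Definition \ref{def:cprigid}. This covers finite tensor categories, and more generally the pairs of a rigid category and a tensor ideal used in \cite{HSS}.

\begin{theoremA}[See Theorem \ref{thm:SO2}]\label{thmA}
The space of $SO(2)$-structures on a cp-rigid monoidal category is equivalent to the groupoid of its twisted pivotal structures.
\end{theoremA}

This is the description predicted in \cite[Section 3.1 and Conjecture 3.7]{HSS}. We identify the obstruction directly with the twist relation, without passing through the 3-cell drawn in \cite{SP}.

One dimension higher, the invertible object of a twisted pivotal structure is replaced by an invertible module category. A \emph{twisted ribbon structure} on a braided category $\cA$ consists of:
\begin{enumerate}
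\item an invertible $\cA$-module category $\cM$;
\item a natural automorphism $\theta$ of $\Id_\cM$ which satisfies the lantern relation \eqref{eq:lantern};
\item a perfect $\cA$-balanced pairing $\kappa:\cM\boxtimes\cM\to\Vect$ for which $\theta$ is self-adjoint.
\end{enumerate}
The first two items alone are a \emph{twisted balancing}. A ribbon structure gives an example with $\cM=\cA$ and $\kappa(m,n)=\Hom(\unit,m\otimes n)$.

\begin{theoremA}[See Theorems \ref{thm:SO2braided} and \ref{thm:SO3}]\label{thmB}
Let $\cA$ be a cp-rigid braided category. The space of $SO(2)$-structures on $\cA$ is equivalent to the 2-groupoid of twisted balancings. The space of $SO(3)$-structures on $\cA$ is equivalent to the 2-groupoid of twisted ribbon structures.
\end{theoremA}

A monoidal category can fail to be orientable, even if it is finite and unimodular. Example \ref{ex:nonpivotal} shows this, and so answers a question at the end of \cite{HSS}. For braided fusion categories there is no obstruction at all.

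\begin{theoremA}[See Theorems \ref{thm:Morita} and \ref{thm:SO4}]\label{thmC}
Let $\cA$ be any braided fusion category over $\CC$.
\begin{enumerate}
\item $\cA$ is Morita equivalent to a ribbon fusion category.
\item $\cA$ admits an $SO(4)$-structure, so it defines a fully extended oriented 4-TQFT. The $SO(4)$-structures are the twisted ribbon structures together with a non-zero vector in a line.
\end{enumerate}
\end{theoremA}

The first statement is the analogue, for braided categories and up to Morita equivalence, of the pivotality conjecture of \cite{ENO05}. It holds whatever the M\"uger center and the anomaly of $\cA$ are. It implies that every fusion 2-category is Morita equivalent to the 2-category of modules over a ribbon fusion category (Corollary \ref{cor:2cat}).

The proofs of Theorems \ref{thmA} and \ref{thmB} do not use a cell decomposition of $BSO(n)$. We use instead the inductive form of the Cobordism Hypothesis, which reduces each step to finding an $SO(n)$-invariant disk. In our targets the relevant disks form a 1-groupoid, or fiber over the 2-groupoid of categories with 1-groupoids as fibers. Invariance then only involves the rotation of a circle, which can be computed. For Theorem \ref{thmC} we embed $\cA$ in a non-degenerate category in such a way that its centralizer has integer dimension.

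\begin{remark}
The action of $SO(n)$ is defined by the Cobordism Hypothesis, so every statement about $SO(n)$-structures presupposes it. We use it in the form given by Lurie, whose text contains a sketch of proof, together with the description of the framed theories by factorization homology. These inputs are stated as Theorems \ref{thm:CH} and \ref{thm:FH}. Part 1 of Theorem \ref{thmC} is purely algebraic and depends on neither.
\end{remark}

\subsection*{A few words on earlier work}
Brochier, Jordan and Snyder \cite[Section 1]{BJS} explain why ribbon categories should carry $SO(3)$-structures, and speculate that ribbon fusion categories carry $SO(4)$-structures. They point out that not all fixed points arise in this way. They refer to announced work of Douglas, Schommer-Pries and Snyder on the cells of $BSO(3)$, which we do not use. Freed, Scheimbauer and Teleman \cite{FST} treat orientations of the 3-dimensional theories of fusion categories and of Reshetikhin--Turaev theories, and relate them to spherical and modular structures. Theorem \ref{thmA} needs neither finiteness nor semisimplicity, and Theorems \ref{thmB} and \ref{thmC} concern a braided category as an object of $\BrTens$.

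Several ingredients come from elsewhere. Invariant disks appear as Calabi--Yau structures in \cite[Section 4.2]{Lurie}. The algebra in Section \ref{sec:monoidal} is a form of Boyarchenko and Drinfeld's description of pivotal Grothendieck--Verdier structures \cite{BoDr}, see also \cite{MW}. Lemma \ref{lem:Tmodules} is the cylindrical version of the description of braided module categories in \cite{BBJ}. A $\ZZ/2$-crossed extension related to the one in Lemma \ref{lem:nondeg} appears in \cite[Section 6]{FST}. The idea of killing an anomaly on a finite cover is taken from \cite{WWW, Tachikawa}. D\'ecoppet \cite{Decoppet} obtained a splitting of fusion 2-categories, up to Morita equivalence, which is close in spirit to Proposition \ref{prop:embedding}.

\subsection*{Future directions}
\paragraph{Graphical calculus.} We do not compare the theory given by Theorem \ref{thmA} with twisted string nets on general surfaces. Nor do we construct skein modules for a twisted ribbon category. We expect them to use framings which are singular along a link colored by $\cM$.

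\paragraph{Boundary conditions.} Proposition \ref{prop:unique} determines all orientations of the abelian bulk theory considered in \cite{HSS}. Orienting the Borel boundary condition requires a relative version of Theorem \ref{thmA}.

\paragraph{Existence beyond fusion categories.} We do not know whether every finite braided tensor category admits a twisted ribbon structure.

\subsection*{Outline}
Section \ref{sec:setup} states the inputs from higher category theory and computes the rotation of the circle. Section \ref{sec:monoidal} proves Theorem \ref{thmA}. We define twisted ribbon structures in Section \ref{sec:twistedribbon} and prove Theorem \ref{thmB} in Section \ref{sec:braided}. Section \ref{sec:fusion} proves Theorem \ref{thmC}, and Section \ref{sec:examples} gives examples.

\section{Orientation structures in Morita categories}\label{sec:setup}
Fix a field $\Bbbk$. Let $\Pr$ be the 2-category of locally presentable $\Bbbk$-linear categories and cocontinuous functors, with the Deligne--Kelly product $\boxtimes$. We identify a finite category with its ind-completion. We write $\cN^\vee=\Fun(\cN,\Vect)$ for the category of cocontinuous functors. A pairing $\cN\boxtimes\cN'\to\Vect$ is \emph{perfect} if it is the evaluation of a duality in $\Pr$.

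The Morita categories of $E_1$- and $E_2$-algebras in $\Pr$ are $\Tens$ and $\BrTens$ \cite{Haugseng, Scheimbauer, JFS}. We use their explicit description in \cite{BJS} and, as is customary, do not distinguish between models. In $\BrTens$, a 1-morphism is a monoidal category with central actions of its source and target, and a 2-morphism is a centered bimodule category. The endomorphisms of the unit of $\BrTens$ form $\Tens$, and those of the unit of $\Tens$ form $\Pr$. \emph{Morita equivalent} means equivalent in these categories.

We suppress associators, and often write $xy$ for $x\otimes y$ and $x$ for $\Id_x$. Dualities follow \cite{HSS}: we have $\ev_x:x^*x\to\unit$, $\coev_x:\unit\to xx^*$ and $\lev_x:x\,{}^*x\to\unit$.

\begin{definition}\label{def:cprigid}
A monoidal category $\cB$ in $\Pr$ is \emph{cp-rigid} if it is generated by its subcategory $\cI$ of compact projective objects, and every object of $\cI$ has left and right duals which lie in $\cI$. We write $\cB^d$ for the rigid subcategory of objects all of whose iterated duals exist. It contains $\cI$ as a tensor ideal.
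\end{definition}

By \cite{BJS}, cp-rigid monoidal categories are 2-dualizable in $\Tens$, and cp-rigid braided categories are 3-dualizable in $\BrTens$. Every braided category is 2-dualizable. In characteristic zero, braided fusion categories lie in a subcategory $\BrFus$ of $\BrTens$ in which all morphisms of degree at most 3 have both adjoints, and whose 2-morphisms are finite semisimple.

\subsection{The Cobordism Hypothesis}
\begin{definition}
Let $x$ be an $n$-dualizable object. The space $\Or_n(x)$ of \emph{$SO(n)$-structures} on $x$ is the space of fully extended oriented $n$-TQFTs $Z$ equipped with an equivalence $Z(pt)\simeq x$.
\end{definition}

By \cite[Theorem 2.4.26]{Lurie}, this is the space of $SO(n)$-homotopy fixed point structures on $x$. It is a Morita invariant, and $\Or_1(x)$ is contractible.

\begin{theorem}[{\cite[Theorem 3.1.8]{Lurie}}]\label{thm:CH}
Let $n\geq2$, let $x$ be $n$-dualizable and let $Z\in\Or_{n-1}(x)$. Write $S^{n-1}=D_+\circ D_-$ as a composite of two hemispheres. Evaluation on the $n$-disk identifies the fiber of $\Or_n(x)\to\Or_{n-1}(x)$ over $Z$ with the $SO(n)$-homotopy fixed points of either of the following spaces:
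\begin{enumerate}
\item the $n$-morphisms $\unit\to Z(S^{n-1})$ which are units of an adjunction $Z(D_-)\dashv Z(D_+)$;
\item the $n$-morphisms $Z(S^{n-1})\to\unit$ which are counits of an adjunction $Z(D_+)\dashv Z(D_-)$.
\end{enumerate}
\end{theorem}

Such $n$-morphisms are called \emph{non-degenerate}. Lurie states the first version for a target with duals, and we apply it to the maximal subcategory with duals. The second version is the first one for the target with its $n$-morphisms reversed. Indeed, reversing both the direction and the orientation of $n$-dimensional bordisms identifies $\Bord_n^{\mathrm{or}}$ with its opposite in degree $n$, and fixes $\Bord_{n-1}^{\mathrm{or}}$.

\begin{theorem}[{\cite[Theorem 4.1.24]{Lurie}, \cite{Scheimbauer}}]\label{thm:FH}
The framed $n$-TQFT whose value on the point is an $E_n$-algebra $\cA$ sends a framed manifold $X$ to the factorization homology $\int_X\cA$. Module structures are induced by collars, and families of framed manifolds act by functoriality.
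\end{theorem}

We only use this for $n=1,2$.

\subsection{Fixed points and adjunctions}
\begin{lemma}\label{lem:fixed}
\begin{enumerate}
\item Let a connected Lie group $G$ act on a 1-groupoid $Y$. Then $Y^{hG}$ is the full subgroupoid of objects $y$ for which $\pi_1G\to\Aut(y)$ is trivial.
\item Let $SO(2)$ act trivially on a 2-groupoid $Y$. Then $Y^{hSO(2)}$ is the 2-groupoid of pairs $(y,\theta)$ with $\theta\in\Aut(\Id_y)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fixed points are sections of $Y_{hG}\to BG$. Choose a cell structure on $BG$ with one 0-cell and no 1-cells. In the first case, a point $y$ extends over the 2-cells exactly when $\pi_2BG=\pi_1G$ acts trivially on $y$. Since $\pi_iY=0$ for $i\geq2$, the space of extensions over all of $BG$ is then contractible. In the second case, $\CC P^\infty$ is obtained from $S^2$ by attaching cells of dimension at least 4, so $\Map(\CC P^\infty,Y)\simeq\Map(S^2,Y)$.
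\end{proof}

\begin{lemma}\label{lem:adj}
\begin{enumerate}
\item Let $\cN$ and $\cN'$ be a right and a left module over a monoidal category $\cE$. A functor $\cN\boxtimes_\cE\cN'\to\Vect$ is the counit of an adjunction in $\Tens$ if and only if the underlying pairing is perfect.
\item Let $\cR:\Vect\to\cA$ and $\cS:\cA\to\Vect$ be 1-morphisms in $\BrTens$. A left module over $\cR\boxtimes_\cA\cS$ is the unit of an adjunction $\cR\dashv\cS$ if and only if it is invertible as an $\cR$-$\cS^\op$-bimodule category.
\end{enumerate}
\end{lemma}
\begin{proof}
If the pairing is perfect, the action $\cE\to\End(\cN')\simeq\cN'\boxtimes\cN$ is a unit. Conversely, the value of a unit on $\unit\in\cE$ is a coevaluation for the pairing.

For the second point we use the explicit adjoints of \cite{GS} and \cite[Section 5]{BJS}. The right adjoint $\cR^\dagger$ of $\cR$ has underlying monoidal category $\cR^\op$. The unit is the category $\cR$, on which $\cR$ and $\cR^\dagger$ act by left and right multiplication. Composing with this unit is an equivalence from 2-morphisms $\cR^\dagger\Rightarrow\cS$ to 2-morphisms $\Id\Rightarrow\cS\circ\cR$. Under it, units of adjunctions correspond to invertible 2-morphisms. It sends $\cN$ to
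\[
(\cR\boxtimes_\cA\cN)\underset{\cR\boxtimes_\cA\cR^\dagger}{\boxtimes}\cR\ \simeq\ \cN\boxtimes_{\cR^\dagger}\cR\ \simeq\ \cN ,
\]
so it does not change the underlying bimodule category. Finally, a centered bimodule is invertible if and only if its underlying bimodule is, because the inverse inherits a centered structure by taking mates.
\end{proof}

\subsection{Rotating the circle}
Let $\mathbf S$ be the $(2,1)$-category $\Pr$ or $\Alg(\Pr)$. An algebra $\cB$ in $\mathbf S$ is a monoidal category in the first case and a braided category in the second. By Theorem \ref{thm:FH}, its oriented 1-TQFT sends the circle to
\[
\Tr(\cB):=\int_{S^1}\cB\ \in\ \mathbf S ,
\]
and $SO(2)$ acts by rotation. The inclusion of an interval gives a morphism $\iota:\cB\to\Tr(\cB)$.

\begin{definition}
A \emph{trace} on $\cB$ with values in $\cN\in\mathbf S$ is a morphism $F:\cB\to\cN$ with an invertible 2-morphism $\tau_{x,y}:F(xy)\to F(yx)$ of $\mathbf S$ such that
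\begin{equation}\label{eq:cocycle}
\tau_{x,yz}=\tau_{zx,y}\circ\tau_{xy,z}\ .
\end{equation}
\end{definition}

Taking $y=z=\unit$ gives $\tau_{x,\unit}=\Id$. The automorphism $\tau_{\unit,y}$ of $F(y)$ need not be trivial.

\begin{lemma}\label{lem:trace}
Restriction along $\iota$ identifies the groupoid of morphisms $\Tr(\cB)\to\cN$ with the groupoid of traces. A generator of $\pi_1SO(2)$ acts on $(F,\tau)$ by the automorphism $\tau_{\unit,-}$ of $F$.
\end{lemma}
\begin{proof}
The object $\Tr(\cB)$ is the colimit of the cyclic bar construction \cite[Theorem 5.5.3.11]{HA}. In a $(2,1)$-category, a cocone on a simplicial object consists of a morphism on 0-simplices and an isomorphism on 1-simplices, subject to a cocycle condition on 2-simplices. Here these are $F$, $\tau$ and \eqref{eq:cocycle}.

Geometrically, $\tau_{x,y}$ is induced by a path of configurations of two intervals. They start side by side, and the second one travels around the circle to join the first from the other side. Putting $x=\unit$ erases the first interval. What remains is a full rotation of the circle applied to a single interval.
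\end{proof}

\section{$SO(2)$-structures on monoidal categories}\label{sec:monoidal}
Let $\cB$ be a cp-rigid monoidal category. We recall the definition from \cite[Definitions 3.1 and 3.2]{HSS}.

\begin{definition}
A \emph{twisted quasi-pivotal structure} on $\cB$ is an invertible object $\alpha$ with a natural isomorphism $\apiv_z:z^{**}\alpha\to\alpha z$, for $z\in\cB^d$, such that $\apiv_{yz}=(\apiv_y\,z)\circ(y^{**}\apiv_z)$. It is a \emph{twisted pivotal structure} if the automorphism
\begin{equation}\label{eq:twist}
w:=(\alpha\,\lev_\alpha)\circ(\alpha\,\apiv_{{}^*\alpha})\circ(\coev_\alpha\alpha)
\end{equation}
of $\alpha$ is the identity. Morphisms are the isomorphisms $\alpha\to\alpha'$ which intertwine $\apiv$ and $\apiv'$.
\end{definition}

\begin{lemma}\label{lem:perfect}
For $a\in\cB$, let $F_a\in\cB^\vee$ be the functor with $F_a(q)=\Hom(\unit,aq)$ for $q\in\cI$. Then $a\mapsto F_a$ is an equivalence $\cB\to\cB^\vee$. The pairing $(x,y)\mapsto F_a(xy)$ is perfect if and only if $a$ is invertible.
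\end{lemma}
\begin{proof}
The categories $\cB$ and $\cB^\vee$ are those of linear functors to $\Vect$ from $\cI^\op$ and from $\cI$, and they are dual in $\Pr$. We have $F_a(q)\simeq\Hom({}^*q,a)$, and $q\mapsto{}^*q$ is an anti-equivalence of $\cI$. This gives the first claim. Since $F_a(x\otimes-)\simeq F_{ax}$, the pairing is perfect exactly when $a\otimes-$ is an equivalence, which means that $a$ is invertible.
\end{proof}

\begin{theorem}\label{thm:SO2}
The space $\Or_2(\cB)$ is equivalent to the groupoid of twisted pivotal structures on $\cB$. The theory associated to $(\alpha,\apiv)$ sends the disk to a functor $\Tr(\cB)\to\Vect$ whose restriction to $\cI$ is $\Hom(\alpha,-)$.
\end{theorem}

This value on the disk is the twisted string net module computed in \cite[Proposition 4.6]{HSS}.

\begin{proof}
We use the second version of Theorem \ref{thm:CH}. Both halves of the circle are sent to $\cB$, as a module over $\cB\boxtimes\cB^\op$. By Lemmas \ref{lem:fixed}, \ref{lem:adj} and \ref{lem:trace}, $\Or_2(\cB)$ is therefore the groupoid of traces $(F,\tau)$ with values in $\Vect$ such that $F(xy)$ is a perfect pairing and $\tau_{\unit,-}=\Id$. By Lemma \ref{lem:perfect}, the first condition says that $F|_\cI=\Hom(\alpha,-)$ for an invertible object $\alpha=a^{-1}$.

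\textbf{Traces are twisted quasi-pivotal structures.} For $x\in\cI$ and $y\in\cB^d$, duality gives
\[
F(xy)\simeq\Hom(\alpha\,{}^*y,\,x)\ ,\qquad F(yx)\simeq\Hom(y^*\alpha,\,x)\ .
\]
For $u\in\cB^d$, the functor $\Hom(u,-)$ agrees on $\cI$ with $F_{u^*}$. By Lemma \ref{lem:perfect}, isomorphisms $\tau_{x,y}$ which are natural in $x$ thus correspond to isomorphisms $\apiv_{{}^*y}:y^*\alpha\to\alpha\,{}^*y$. Explicitly, for $f:\alpha\to xy$,
\begin{equation}\label{eq:tau}
\tau_{x,y}(f)=(y\,x\,\lev_y)\circ(y\,f\,{}^*y)\circ(y\,\apiv_{{}^*y})\circ(\coev_y\alpha)\ .
\end{equation}
Naturality in $y$ is naturality of $\apiv$. Applying \eqref{eq:tau} twice shows that $\tau_{zx,y}\circ\tau_{xy,z}$ is given by the same formula for the object $yz$, with $(\apiv_{{}^*z}\,{}^*y)\circ(z^*\apiv_{{}^*y})$ in place of $\apiv_{{}^*z\,{}^*y}$. So \eqref{eq:cocycle} is equivalent to the monoidality of $\apiv$. A natural isomorphism $\tau$ defined for $x,y\in\cI$ extends uniquely to all of $\cB$. Hence traces on $F$ are in bijection with $\alpha$-twisted quasi-pivotal structures, compatibly with isomorphisms.

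\textbf{The rotation is the twist.} For $y\in\cI$, the functors $\Hom(\alpha,xy)$ and $\Hom(\alpha,yx)$ are cocontinuous in $x$. So \eqref{eq:tau} also holds for $x=\unit$. For $f:\alpha\to y$ we have
\[
\lev_y\circ(f\,{}^*y)=\lev_\alpha\circ(\alpha\,{}^*f)\ ,\quad
(\alpha\,{}^*f)\circ\apiv_{{}^*y}=\apiv_{{}^*\alpha}\circ(f^*\alpha)\ ,\quad
(y\,f^*)\circ\coev_y=(f\,\alpha^*)\circ\coev_\alpha\ .
\]
Substituting these in turn into \eqref{eq:tau} gives $\tau_{\unit,y}(f)=f\circ w$. Since $a\mapsto F_a$ is faithful, $\tau_{\unit,-}$ is trivial if and only if $w=\Id_\alpha$.
\end{proof}

\section{Twisted ribbon structures}\label{sec:twistedribbon}
Let $\cA$ be a braided category in $\Pr$ with braiding $c$, and write $c^2_{x,y}=c_{y,x}\circ c_{x,y}$. A left $\cA$-module category is \emph{invertible} if it is an invertible bimodule when $\cA$ acts on the right through the braiding.

\begin{definition}\label{def:balancing}
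Let $\cM$ be an $\cA$-module category and $\theta$ a natural automorphism of the functor $\Id_\cM$. For $x\in\cA$ and $m\in\cM$, put
\begin{equation}\label{eq:E}
E_{x,m}=\theta_{xm}\circ(x\,\theta_m^{-1})\ \in\Aut(xm)\ .
\end{equation}
We say that $\theta$ satisfies the \emph{lantern relation} if, for all $x,y\in\cA$ and $m\in\cM$,
\begin{equation}\label{eq:lantern}
E_{x,ym}=(c_{y,x}\,m)\circ(y\,E_{x,m})\circ(c_{x,y}\,m)\ .
\end{equation}
A \emph{twisted balancing} on $\cA$ is such a pair $(\cM,\theta)$ with $\cM$ invertible.
\end{definition}

If $\cA$ is balanced, so that $c^2_{x,y}=\theta_{xy}\circ(\theta_x\theta_y)^{-1}$, then \eqref{eq:lantern} is the usual relation between seven Dehn twists on a disk with three holes. The three twists which do not surround $m$ only occur through $c^2$, so the relation makes sense without a balancing on $\cA$.

\begin{definition}\label{def:ribbon}
A \emph{twisted ribbon structure} on $\cA$ is a twisted balancing $(\cM,\theta)$, a perfect pairing $\kappa:\cM\boxtimes\cM\to\Vect$ and a natural isomorphism $b_{x,m,n}:\kappa(xm,n)\to\kappa(m,xn)$ such that
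\begin{align}
b_{xy,m,n}&=\kappa(m,c_{x,y}^{-1}\,n)\circ b_{y,m,xn}\circ b_{x,ym,n}\ ,\label{eq:balanced}\\
\kappa(\theta_m,n)&=\kappa(m,\theta_n)\ .\label{eq:selfadjoint}
\end{align}
\end{definition}

Equation \eqref{eq:balanced} says that $\kappa$ descends to $\cM\boxtimes_\cA\cM$. No symmetry of $\kappa$ is imposed.

Both notions form 2-groupoids. A 1-morphism of twisted balancings is a module equivalence which commutes with $\theta$, and a 2-morphism is an isomorphism of module functors. A 1-morphism of twisted ribbon structures also carries an isomorphism of pairings compatible with $b$, which 2-morphisms must preserve.

\begin{example}\label{ex:regular}
Let $\cA$ be cp-rigid with $\End(\unit)=\Bbbk$, and take $\cM=\cA$. With $\lambda=\theta_\unit$, the lantern relation at $m=\unit$ reads $\theta_{xy}=\lambda^{-1}c^2_{x,y}\circ(\theta_x\theta_y)$. So $\lambda^{-1}\theta$ is a balancing. Conversely, every non-zero multiple of a balancing has $E_{x,m}=c^2_{x,m}\circ(\lambda^{-1}\theta_x\,m)$, and satisfies \eqref{eq:lantern} by the hexagon identities.

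A pairing satisfying \eqref{eq:balanced} is a functor out of $\cA\boxtimes_\cA\cA\simeq\cA$, with $b$ induced by $c_{x,m}$. By Lemma \ref{lem:perfect}, the perfect ones are given on $\cI$ by $\kappa(m,n)=\Hom(\delta,mn)$ for an invertible object $\delta$. Equation \eqref{eq:selfadjoint} becomes
\[
\theta_{\delta\,{}^*n}=\delta\,{}^*(\theta_n)\ .
\]
So a twisted ribbon structure with $\cM=\cA$ is a scalar together with a ribbon Grothendieck--Verdier structure \cite{BoDr} whose dualizing object is invertible. Ordinary ribbon structures are the case $\lambda=1$, $\delta=\unit$.
\end{example}

\section{$SO(2)$- and $SO(3)$-structures on braided categories}\label{sec:braided}
The value of the theory on the circle is now the monoidal category $\cT=\Tr(\cA)$, with product given by stacking annuli. We view $\cA$ as an algebra in $\Alg(\Pr)$. Its multiplication $\mu(x,y)=xy$ has the monoidal structure $x\,c_{y,x'}\,y':xyx'y'\to xx'yy'$.

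\subsection{Equivariant modules over the annulus}
\begin{lemma}\label{lem:Tmodules}
A $\cT$-module structure on $\cM\in\Pr$ is the same as an $\cA$-module structure together with natural automorphisms $E_{x,m}$ of $xm$ which satisfy \eqref{eq:lantern} and
\begin{equation}\label{eq:Emult}
E_{xy,m}=E_{x,ym}\circ(x\,E_{y,m})\ .
\end{equation}
The generator of $\pi_1SO(2)$ acts on this module structure by $E$.
\end{lemma}
\begin{proof}
A module structure is a monoidal functor $\cT\to\End(\cM)$. By Lemma \ref{lem:trace} for $\mathbf S=\Alg(\Pr)$, it is an action of $\cA$ together with isomorphisms $\tau_{x,y,m}:xym\to yxm$ which satisfy \eqref{eq:cocycle} and are monoidal in the pair $(x,y)$. Monoidality reads
\[
\tau_{xx',yy'}\circ(x\,c_{y,x'}\,y')=(y\,c_{x,y'}\,x')\circ(\tau_{x,y}\,\tau_{x',y'})\ .
\]
Put $E_{y,m}=\tau_{\unit,y,m}$, which is the action of the generator, and recall that $\tau_{x,\unit}=\Id$. Monoidality for the pairs $(x,\unit)$ and $(\unit,y)$, taken in both orders, gives
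\[
\tau_{x,y,m}=(c_{x,y}\,m)\circ(x\,E_{y,m})\ ,\qquad \tau_{x,y,m}\circ(c_{y,x}\,m)=E_{y,xm}\ .
\]
So $E$ determines $\tau$ and satisfies \eqref{eq:lantern}. Monoidality for two pairs of the form $(\unit,y)$ is \eqref{eq:Emult}.

Conversely, a monoidal functor out of $\cA\boxtimes\cA$ amounts to two monoidal functors out of $\cA$ with an isomorphism commuting them past each other. Hence the cases above imply monoidality of $\tau$ in general. Both sides of \eqref{eq:cocycle} are then monoidal transformations between functors out of $\cA^{\boxtimes3}$. It suffices to compare them when two of the three variables are $\unit$, and there they agree because $\tau_{x,\unit}=\Id$.
\end{proof}

\begin{proposition}\label{prop:equivariant}
The $SO(2)$-homotopy fixed points of the 2-groupoid of left $\cT$-modules form the 2-groupoid of pairs $(\cM,\theta)$, where $\cM$ is an $\cA$-module and $\theta$ satisfies the lantern relation.
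\end{proposition}
\begin{proof}
The forgetful map from $\cT$-modules to the core of $\Pr$ is equivariant for the trivial action on the target. By Lemma \ref{lem:fixed}, the fixed points of the target are the pairs $(\cM,\theta)$ with $\theta\in\Aut(\Id_\cM)$.

The fiber over such a pair consists of the fixed points of the 1-groupoid of monoidal functors $\cT\to\End(\cM)$. Here $SO(2)$ acts both on $\cT$ and, by conjugation, on $\End(\cM)$. The generator acts on an endofunctor $G$ of $\cM$ by $\theta_{Gm}\circ G(\theta_m^{-1})$. By Lemma \ref{lem:fixed} again, a module structure is fixed exactly when the two actions of the generator agree on it. By Lemma \ref{lem:Tmodules}, this is equation \eqref{eq:E}.

Thus $E$ is determined by $\theta$ and the $\cA$-action, and it commutes with every isomorphism of $\cA$-actions. Equation \eqref{eq:Emult} follows from \eqref{eq:E}. The only remaining condition is \eqref{eq:lantern}.
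\end{proof}

\begin{theorem}\label{thm:SO2braided}
For every braided category $\cA$ in $\Pr$, the space $\Or_2(\cA)$ is equivalent to the 2-groupoid of twisted balancings. The theory associated to $(\cM,\theta)$ sends the disk to $\cM$, and its rotation to $\theta$.
\end{theorem}
\begin{proof}
We use the first version of Theorem \ref{thm:CH}. A 2-morphism $\unit\to Z(S^1)$ is a left $\cT$-module, so by Proposition \ref{prop:equivariant} we only have to identify non-degeneracy.

Both halves of the circle have underlying monoidal category $\cA$. Their joint inclusion $\cA\boxtimes\cA\to\cT$ is isomorphic to $\iota\circ\mu$, by sliding the two intervals next to each other. The resulting bimodule structure on $\cM$ is therefore the one given by the braiding. By Lemma \ref{lem:adj}, $\cM$ is non-degenerate if and only if it is an invertible $\cA$-module.
\end{proof}

\subsection{The 2-sphere}
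Let $Z$ be the oriented 2-TQFT given by a twisted balancing $(\cM,\theta)$. To go one step further we need $Z(S^2)$, but only with the action of the subgroup $SO(2)\subset SO(3)$ which fixes the poles.

\begin{lemma}\label{lem:sphere}
There is a monoidal equivalence $j:\cT\to\cT^\op$ with the following properties.
\begin{enumerate}
\item It intertwines the rotation by $t$ with the rotation by $-t$. On $\cA$ it is the identity functor, with monoidal structure given by the braiding.
\item $Z(D_+)$ is $\cM$, viewed as a right $\cT$-module through $j$.
\item The rotation by $t$ acts on $Z(S^2)=\cM\boxtimes_\cT\cM$ by $-t$ on the first factor and by $t$ on the second.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $Q=S^1\times[0,1]$, with coordinates $(\phi,r)$, viewed as an oriented bordism $S^1\sqcup S^1\to\emptyset$. Then $S^2=Q\circ(D^2\sqcup D^2)$, and $D_+$ is obtained by capping off one end of $Q$. Translation of $\phi$ by $t$ rotates one disk by $t$ and the other by $-t$.

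The standard framings of the two boundary circles are $(\partial_\phi,\partial_r)$ at $r=0$ and $(-\partial_\phi,-\partial_r)$ at $r=1$. Extend them to $Q$ by turning through the angle $\pi$ as $r$ goes from $0$ to $1$. This framing is invariant under translation of $\phi$. So $Z(Q)$, with its $SO(2)$-action, is a value of the underlying framed theory. By Theorem \ref{thm:FH} it is $\int_Q\cA$, with the module structures given by the two collars.

The first collar identifies $\int_Q\cA$ with the regular $\cT$-module. The second collar differs from the first by $(\phi,r)\mapsto(-\phi,1-r)$. This map reverses the stacking direction and the rotations, and it defines $j$. On a small disk it is the half turn, which induces the identity of $\cA$ with monoidal structure $c^{\pm1}$. The sign depends on the direction in which the framing turns, and we choose it to match \eqref{eq:balanced}. Gluing in the disks, which $Z$ sends to the equivariant module $\cM$, gives the last two points.
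\end{proof}

\begin{theorem}\label{thm:SO3}
For a cp-rigid braided category $\cA$, the space $\Or_3(\cA)$ is equivalent to the 2-groupoid of twisted ribbon structures. The theory associated to $(\cM,\theta,\kappa)$ sends the 3-ball $S^2\to\emptyset$ to $\kappa$.
\end{theorem}
\begin{proof}
We compute the fiber over $(\cM,\theta)\in\Or_2(\cA)$, naturally in $(\cM,\theta)$, using the second version of Theorem \ref{thm:CH}. It consists of the $SO(3)$-fixed non-degenerate functors $Z(S^2)\to\Vect$. These functors form a 1-groupoid, and $\pi_1SO(2)\to\pi_1SO(3)$ is surjective. By Lemma \ref{lem:fixed}, the $SO(3)$-fixed points are therefore the same as the $SO(2)$-fixed points. By Lemmas \ref{lem:adj} and \ref{lem:sphere}, the fiber is the groupoid of $SO(2)$-invariant functors $\kappa:\cM\boxtimes_\cT\cM\to\Vect$ whose underlying pairing is perfect.

The category $\cM$ is dualizable in $\Pr$, since it is invertible over $\cA$ and $\cA$ is dualizable. So such a functor is the same as an equivalence of $SO(2)$-equivariant left $\cT$-modules
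\[
\cM\to\cM^\vee\ ,\qquad n\mapsto\kappa(-,n)\ ,
\]
where $\cM^\vee$ is the dual of the right module $Z(D_+)$. By Lemma \ref{lem:sphere}, $\cA$ acts on $f\in\cM^\vee$ by $(xf)(m)=f(xm)$, with associator given by the braiding. The generator of $\pi_1SO(2)$ acts on $Z(D_+)$ by $\theta^{-1}$, and hence on its dual by $\theta^\vee_f=f(\theta_-)$.

By Proposition \ref{prop:equivariant}, an equivalence of equivariant $\cT$-modules is an equivalence of $\cA$-modules which commutes with the twists. An $\cA$-module structure on $n\mapsto\kappa(-,n)$ is an isomorphism $b$ satisfying \eqref{eq:balanced}. Commuting with the twists is \eqref{eq:selfadjoint}.
\end{proof}

\section{Braided fusion categories are orientable}\label{sec:fusion}
From now on $\Bbbk=\CC$. We write $\cA'$ for a centralizer and $\sim$ for Morita equivalence in $\BrTens$. A braided fusion category is \emph{slightly degenerate} if its M\"uger center is the category of super vector spaces. We use the following results.

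\begin{description}
\item[Centralizers.] If $\cA\subseteq\cC$ and $\cC$ is non-degenerate, then $\cA''=\cA$ and $\FPdim\cA\cdot\FPdim\cA'=\FPdim\cC$ \cite[Theorems 3.10 and 3.14]{DGNO}.

\item[Morita equivalences.] If $\cA_1$ and $\cA_2^\rev$ are each other's centralizers in the Drinfeld center of a fusion category, then $\cA_1\sim\cA_2$ \cite[Theorem 2.51]{F2C}. For $\cA\subseteq\cC$ with $\cC$ non-degenerate, we apply this inside $\cZ(\cC)\simeq\cC\boxtimes\cC^\rev$ and get
\begin{equation}\label{eq:Morita}
\cA\ \sim\ \cC\boxtimes(\cA')^\rev\ .
\end{equation}

\item[Gauging.] A braided action of a finite group $\Gamma$ on a non-degenerate $\cD$ has an obstruction class in $H^4(\Gamma;\CC^\times)$, natural in $\Gamma$. If it vanishes, $\cD$ has a faithful $\Gamma$-crossed braided extension \cite{ENO10}. The equivariantization $\cC$ of this extension is non-degenerate, contains $\cD^\Gamma$, and has dimension $|\Gamma|^2\FPdim\cD$ \cite[Section 4.4]{DGNO}. It is Witt equivalent to $\cD$ \cite{DMNO, CGPW}, so $\cC\sim\cD$ \cite[Theorem 4.2]{BJSS}.

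\item[Minimal extensions.] A slightly degenerate $\cD$ embeds in a non-degenerate $\widehat\cD$ of dimension $2\FPdim\cD$ \cite{JFR}.

\item[Integer dimension.] A fusion category with $\FPdim\in\ZZ$ has a spherical structure \cite[Propositions 8.23 and 8.24]{ENO05}. If it is braided, it is therefore ribbon.
\end{description}

\subsection{Non-degenerate categories}
\begin{lemma}\label{lem:nondeg}
A non-degenerate braided fusion category $\cD$ is Morita equivalent to a ribbon fusion category.
\end{lemma}
\begin{proof}
Let $\cC_0$ be the pivotalization of $\cD$ \cite[Remark 3.1 and Proposition 5.14]{ENO05}. It is spherical and inherits the braiding, so it has a ribbon twist $\theta$. Its M\"uger center is $\Rep(\ZZ/2)$, generated by an object $s$ with $\theta_s=-1$, and $\cC_0=\cD^{\ZZ/2}$ for a braided action of $\ZZ/2$. Since $H^4(\ZZ/2;\CC^\times)=0$, we can gauge this action. We obtain a crossed extension $\cD\oplus\cD_1$, with non-degenerate equivariantization $\cC=\cC_0\oplus\cC_1\sim\cD$. We show that $\theta$ extends to a ribbon twist on $\cC$.

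Let $\sigma$ be the generator of $\ZZ/2$ and let $y\in\cD_1$ be simple. The crossed braiding gives $y\otimes y^*\simeq\sigma(y)^*\otimes y$. The right side thus contains $\unit$, so $\sigma(y)\simeq y$. Hence every simple object of $\cD_1$ has two equivariant structures, which are exchanged by $s$. So
\begin{equation}\label{eq:free}
s\otimes m\not\simeq m\quad\text{for every simple }m\in\cC_1\ .
\end{equation}

\textbf{Extending the twist.} For $x\in\cC_0$ and $m\in\cC_1$, put $E_{x,m}=c^2_{x,m}\circ(\theta_x\,m)$. This satisfies \eqref{eq:Emult}, so it makes the identity of $\cC_1$ into a $\cC_0$-module autoequivalence. As $\cC_1$ is an invertible bimodule, this autoequivalence is isomorphic to $-\otimes g$ for an invertible $g\in\cC_0$. Since $E_{x,m}$ commutes with $c^2_{x,m}$, we have $c^2_{x,mg}=c^2_{x,m}\,g$ for all $x\in\cC_0$. So $g$ is transparent in $\cC_0$, that is, $g$ is $\unit$ or $s$. The second case is excluded by \eqref{eq:free}. The isomorphism with the trivial module functor is then a natural automorphism $\theta$ of $\Id_{\cC_1}$ with $\theta_{xm}=c^2_{x,m}\circ(\theta_x\theta_m)$.

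For $x,y\in\cC$, let $\zeta_{x,y}=\theta_{xy}^{-1}\circ c^2_{x,y}\circ(\theta_x\theta_y)$. It is the identity if $x\in\cC_0$. Conjugating by the braiding, it is also the identity if $y\in\cC_0$. Both $c^2$ and the coboundary of $\theta$ are monoidal structures on the identity functor, so
\[
\zeta_{xy,z}\circ(\zeta_{x,y}\,z)=\zeta_{x,yz}\circ(x\,\zeta_{y,z})\ .
\]
Take first $x$ and then $y$ in $\cC_0$, with the other two objects in $\cC_1$. This shows that $\zeta$ descends to an automorphism of the module equivalence $\cC_1\boxtimes_{\cC_0}\cC_1\to\cC_0$. It is therefore a scalar. After rescaling $\theta$ on $\cC_1$ we have $\zeta=\Id$, so $\theta$ is a balancing on $\cC$.

\textbf{The ribbon condition.} The duals of the maps $\theta_{x^*}$ form a second balancing, which agrees with $\theta$ on $\cC_0$. The ratio of the two is a monoidal automorphism of the identity. So there is a sign $\varepsilon$ with $\theta_{x^*}=\varepsilon\theta_x$ for all simple $x\in\cC_1$. Suppose that $\varepsilon=-1$. Let $d$ be the dimension for the pivotal structure defined by $\theta$, and consider the sum over simple objects
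\[
\gamma=\sum_x\theta_x\,d(x)\,d(x^*)\ .
\]
The terms in $\cC_0$ cancel under $x\mapsto sx$, and the terms in $\cC_1$ cancel under $x\mapsto x^*$. So $\gamma=0$.

Let $S_{xy}$ be the trace of $c^2_{x,y}$. It equals $\theta_x^{-1}\theta_y^{-1}\sum_zN_{xy}^z\theta_zd(z)$. Using $\sum_xN_{xy}^zd(x^*)=d(y)d(z^*)$, we find
\[
\sum_x\theta_x\,d(x^*)\,S_{xy}=\theta_y^{-1}d(y)\,\gamma=0\quad\text{for all }y\ .
\]
The dimensions of simple objects are non-zero. Up to rescaling its rows and columns by dimensions, $S$ is the matrix $\tilde S$ of \cite[Section 2.8]{DGNO}, which is invertible because $\cC$ is non-degenerate. This is a contradiction, so $\varepsilon=1$ and $\theta$ is a ribbon twist.
\end{proof}

\subsection{Arbitrary M\"uger centers}
A general braided fusion category has no minimal non-degenerate extension \cite{JFR}. We construct a larger extension whose centralizer is still under control.

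\begin{lemma}\label{lem:extend}
Let $\cD$ be slightly degenerate, with minimal non-degenerate extension $\widehat\cD$. Every braided autoequivalence $\varphi$ of $\cD$ is isomorphic to the restriction of a braided autoequivalence of $\widehat\cD$.
\end{lemma}
\begin{proof}
Let $f$ be the transparent fermion of $\cD$. Monodromy with $f$ grades $\widehat\cD$ by $\ZZ/2$, and the even part is $\cD$. Let $L_\varphi=\bigoplus_xx^*\boxtimes\varphi(x)$ be the connected \'etale algebra in $\cD^\rev\boxtimes\cD$ associated to $\varphi$ \cite[Section 3]{DNO}. It has dimension $\FPdim\cD$. Its local modules in $\widehat\cD^\rev\boxtimes\widehat\cD\simeq\cZ(\widehat\cD)$ form a Witt trivial category, hence a Drinfeld center \cite[Section 5]{DMNO}. So $L_\varphi$ is contained in a Lagrangian algebra $L$, of dimension $2\FPdim\cD$.

If an invertible object $g$ is contained in $L$, multiplication $g\otimes L\to L$ is an isomorphism. Commutativity then forces $g$ to centralize $L$ and to have trivial self-braiding. Applied to $f\boxtimes f\subseteq L_\varphi$, this shows that $L=L_0\oplus L_1$, with $L_0$ even in both factors and $L_1$ odd in both.

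If $L_1$ were zero, $(f\boxtimes\unit)\otimes L$ would be a simple local module, hence isomorphic to $L$. Then $L$ would contain $f\boxtimes\unit$, whose self-braiding is $-1$. So $L_1$ is a non-zero $L_0$-module, and $\FPdim L_1\geq\FPdim L_0$. It follows that $\FPdim L_0\leq\FPdim\cD$, and so $L_0=L_\varphi$.

In particular, $L$ meets each of the two factors only in $\unit$. By \cite[Theorem 3.6]{DNO}, $L$ is the algebra associated to a braided autoequivalence $\widehat\varphi$ of $\widehat\cD$. Its even part is $L_\varphi$, so $\widehat\varphi$ preserves $\cD$ and restricts to $\varphi$ up to isomorphism.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $\Gamma$ be a finite group, let $V$ be a finite $\Gamma$-module or $\CC^\times$, and let $n\geq2$. Every class in $H^n(\Gamma;V)$ vanishes after pullback along some surjection of finite groups $\Gamma'\to\Gamma$.
\end{lemma}
\begin{proof}
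A class with coefficients in $\CC^\times$ comes from the $|\Gamma|$-th roots of unity, so assume that $V$ is finite. Write $\Gamma$ as a quotient of a finitely generated free profinite group $\widehat F$. This group has cohomological dimension at most one \cite[I.3.4]{Serre}. So $H^n(\widehat F;V)=0$, and this group is the colimit of the $H^n(\Gamma';V)$ over the finite quotients $\Gamma'$ lying above $\Gamma$.
\end{proof}

\begin{proposition}\label{prop:embedding}
Every braided fusion category $\cA$ embeds in a non-degenerate braided fusion category $\cC$ such that $\FPdim\cA'\in\ZZ$.
\end{proposition}
\begin{proof}
Let $\Rep(G)$ be the maximal Tannakian subcategory of the M\"uger center of $\cA$. By de-equivariantization, $\cA\simeq\cD^G$, where $\cD$ is non-degenerate or slightly degenerate \cite[Sections 2.12 and 4.2]{DGNO}. Let $\widehat\cD$ be $\cD$ in the first case, and a minimal non-degenerate extension in the second. Then $\FPdim\widehat\cD=e\FPdim\cD$ with $e\in\{1,2\}$.

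Let $\Aut^\br(\widehat\cD;\cD)$ be the 2-group of braided autoequivalences of $\widehat\cD$ which preserve $\cD$. Consider the homotopy fiber product
\[
Y=BG\underset{B\Aut^\br(\cD)}{\times}B\Aut^\br(\widehat\cD;\cD)\ .
\]
By Lemma \ref{lem:extend}, $Y$ is connected and $\pi_1Y\to G$ is surjective. A fusion category has finitely many monoidal autoequivalences up to isomorphism \cite[Theorem 2.31]{ENO05}, and its identity functor has finitely many monoidal automorphisms. So $Y$ is a 2-type with finite homotopy groups.

Apply Lemma \ref{lem:cover} to the Postnikov class of $Y$ in $H^3(\pi_1Y;\pi_2Y)$. We get a finite group $\Gamma$ and a map $B\Gamma\to Y$ which is surjective on $\pi_1$. Thus $\Gamma$ surjects onto $G$, and it acts on $\widehat\cD$ extending its action on $\cD$ through $G$. By Lemma \ref{lem:cover} again, we may enlarge $\Gamma$ so that the obstruction to gauging this action vanishes. Let $\cC$ be the gauged category. We have full inclusions
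\[
\cA=\cD^G\subseteq\cD^\Gamma\subseteq\widehat\cD^{\,\Gamma}\subseteq\cC\ ,
\]
and
\[
\FPdim\cA'=\frac{\FPdim\cC}{\FPdim\cA}=\frac{|\Gamma|^2\,e\FPdim\cD}{|G|\FPdim\cD}=\frac{e\,|\Gamma|^2}{|G|}\in\ZZ\ .\qedhere
\]
\end{proof}

\begin{theorem}\label{thm:Morita}
Every braided fusion category over $\CC$ is Morita equivalent to a ribbon fusion category.
\end{theorem}
\begin{proof}
Choose $\cA\subseteq\cC$ as in Proposition \ref{prop:embedding}. By \eqref{eq:Morita}, $\cA\sim\cC\boxtimes(\cA')^\rev$. The second factor has integer dimension, so it is ribbon. The first is Morita equivalent to a ribbon fusion category by Lemma \ref{lem:nondeg}.
\end{proof}

\begin{corollary}\label{cor:2cat}
Every fusion 2-category over $\CC$ is Morita equivalent to the 2-category of finite semisimple module categories over a ribbon fusion category.
\end{corollary}
\begin{proof}
By \cite{Decoppet}, every fusion 2-category is Morita equivalent to the 2-category of modules over a braided fusion category. The Morita class of the latter only depends on the Witt class of this braided category over its M\"uger center. The equivalences used above are Witt equivalences in this sense \cite[Theorem 2.51]{F2C}.
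\end{proof}

\subsection{The fourth dimension}
To pass from $SO(3)$ to $SO(4)$, we need to know that the 3-sphere is not sent to zero. We see this by placing the theory between two copies of its regular boundary condition.

\begin{lemma}\label{lem:S3}
Let $Z^{\mathrm{fr}}$ be the framed 3-TQFT in $\BrTens$ of a braided fusion category $\cA$. Then $Z^{\mathrm{fr}}(S^3)\neq0$ for some framing of $S^3$.
\end{lemma}
\begin{proof}
The regular module gives 1-morphisms $\Vect\to\cA\to\Vect$ in $\BrFus$, whose composite is the fusion category $\cA$. All morphisms of $\BrFus$ of degree at most 3 have both adjoints. By \cite[Theorem 7.6 and Corollary 7.7]{JFS}, our two 1-morphisms therefore extend to symmetric monoidal lax natural transformations
\[
\unit\Rightarrow Z^{\mathrm{fr}}\Rightarrow\unit
\]
between functors on $\Bord_3^{\mathrm{fr}}$. By \cite[Theorem 7.4]{JFS}, their composite is a framed 3-TQFT $W$ with values in $\Tens$, which sends the point to the fusion category $\cA$. On a closed framed 3-manifold $X$, the two transformations are linear maps $\CC\to Z^{\mathrm{fr}}(X)$ and $Z^{\mathrm{fr}}(X)\to\CC$, with composite $W(X)$. It suffices to find a framing with $W(S^3)\neq0$.

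In $\Bord_3^{\mathrm{fr}}$, let $\eta$ be the unit of the adjunction between the coevaluation of the point and its right adjoint. It is a framed disk. Its adjoints $\eta^L$ and $\eta^R$ are framed disks with the same boundary, and they are equivalent because $\pi_2SO(3)=0$. The unit of $\eta\dashv\eta^R$ and the counit of $\eta^L\dashv\eta$ are balls, which glue to a framed 3-sphere.

The functor $W(\eta)$ picks out the identity in the category of bimodule endofunctors of $\cA$. This is the unit object of the semisimple category $\cZ(\cA)$, and it is simple. Both adjoints of $W(\eta)$ are $\Hom(\unit,-)$. The two balls are thus sent to isomorphisms $\CC\to\End(\unit)$ and $\End(\unit)\to\CC$, and $W(S^3)\neq0$.
\end{proof}

\begin{theorem}\label{thm:SO4}
Let $\cA$ be a braided fusion category over $\CC$. For every $Z\in\Or_3(\cA)$, the vector space $Z(S^3)$ is a line, and the fiber of $\Or_4(\cA)\to\Or_3(\cA)$ over $Z$ is its set of non-zero vectors. Moreover, $\Or_4(\cA)$ is non-empty.
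\end{theorem}
\begin{proof}
Let $Z$ correspond to $(\cM,\theta,\kappa)$. The two 3-balls are sent to functors $u:\Vect\to Z(S^2)$ and $\kappa:Z(S^2)\to\Vect$, with $Z(S^3)=\kappa\circ u$. The sphere $S^2$ admits a 3-framing, so $Z(S^2)$ is a value of the framed theory. It lies in $\BrFus$ and is finite semisimple.

The functor $u$ is a unit for $Z(D_-)\dashv Z(D_+)$. It therefore identifies $Z(S^2)$ with the category $\End_\cT(\cM)$ of module endofunctors, in such a way that $U=u(\CC)$ corresponds to $\Id_\cM$. The $\cT$-linear endomorphisms of $\Id_\cM$ form a unital subalgebra of the $\cA$-linear ones. Since $\cM$ is invertible, the latter algebra is $\End_\cA(\unit)=\CC$. So $U$ is simple. Likewise, $\kappa$ is a counit for $Z(D_+)\dashv Z(D_-)$, and it corresponds to $\Id_\cM$ under an equivalence $Z(S^2)^\vee\simeq\End_\cT(\cM)$. So $\kappa\simeq\Hom(V,-)$ for a simple object $V$.

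Hence $Z(S^3)=\Hom(V,U)$. This space is non-zero by Lemma \ref{lem:S3}, so it is a line. A vector in it is a unit for $u\dashv\kappa$ exactly when it is an isomorphism $V\to U$, that is, when it is non-zero. The connected group $SO(4)$ acts trivially on this discrete set. The description of the fiber now follows from Theorem \ref{thm:CH}.

Finally, $\cA$ is Morita equivalent to a ribbon fusion category by Theorem \ref{thm:Morita}. So $\Or_3(\cA)$ is non-empty by Example \ref{ex:regular} and Theorem \ref{thm:SO3}.
\end{proof}

\section{Examples}\label{sec:examples}
\subsection{Categories with no pivotal structure}
\begin{example}\label{ex:nonpivotal}
There are generalized Taft algebras $H$ with no pair in involution \cite{Halbig}. Equivalently, $H\text{-mod}$ has no twisted quasi-pivotal structure \cite[Section 7]{HSS}. By \cite{Shimizu}, twisted quasi-pivotal structures on a finite tensor category correspond to pivotal structures on its Drinfeld center. So $\cC=\cZ(H\text{-mod})$ is not pivotal. It is factorizable, hence unimodular \cite{ENO04}.

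The center $\cA=\cZ(\cC)\simeq\cC\boxtimes\cC^\rev$ contains $\cC$, so it is not pivotal either. By \cite{Shimizu} again, the unimodular category $\cC$ has no twisted pivotal structure. By Theorem \ref{thm:SO2}, it has no $SO(2)$-structure in $\Tens$.

On the other hand, $\cC$ is invertible in $\BrTens$ with inverse $\cC^\rev$ \cite{BJSS}. So $\cA\sim\Vect$, and $\cA$ has a twisted ribbon structure by Theorem \ref{thm:SO3}. As $\cA$ is not pivotal, it has no balancing. By Example \ref{ex:regular}, the module $\cM$ is not equivalent to $\cA$. Non-trivial module categories are thus necessary in Theorem \ref{thmB}.
\end{example}

\subsection{Modular categories and the Cartan}
\begin{proposition}\label{prop:unique}
Let $\cA$ be a non-degenerate finite braided tensor category over $\CC$ with a ribbon twist $\theta$. Every twisted ribbon structure on $\cA$ is equivalent to the one given by $\cM=\cA$, $\delta=\unit$ and the twist $\lambda\theta$, for a unique $\lambda\in\CC^\times$.
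\end{proposition}
\begin{proof}
The category $\cA$ is invertible in $\BrTens$ \cite{BJSS}. Tensoring with the oriented theory defined by $\theta$ is therefore an equivalence $\Or_3(\Vect)\to\Or_3(\cA)$. Every invertible object of $\Pr$ is equivalent to $\Vect$ \cite{Stefanich}. By Theorem \ref{thm:SO3} and Example \ref{ex:regular}, the components of $\Or_3(\Vect)$ are then labeled by the scalar $\lambda$. Tensoring with the component $\lambda$ multiplies the twist by $\lambda$.
\end{proof}

\begin{example}
Let $\cA$ be the pointed braided category given by a finite abelian group $\Lambda$ and a non-degenerate quadratic form $q$. This is the type of the bulk theory $\Rep_qT$ in \cite{HSS}. For $\rho\in\Lambda$, put
\[
\theta_\nu=\frac{q(\nu+\rho)}{q(\rho)}\ ,\qquad\delta=-2\rho\ .
\]
Then $\theta$ is a balancing and $\theta_{\delta-\nu}=\theta_\nu$. So this is a twisted ribbon structure, and $\theta$ is not a ribbon twist if $2\rho\neq0$. It has the shape $q^{(\nu,\nu+2\rho)}$ of the ribbon element of a quantum group.

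Tensoring with the object $\rho$ is an equivalence from this structure to the standard one rescaled by $\lambda=q(\rho)^{-1}$. By Proposition \ref{prop:unique}, rescaled ribbon structures exhaust the orientations of the bulk. In particular, an orientation transported to $\cA$ along any Morita equivalence differs from the standard one by a single scalar.
\end{example}

\begin{thebibliography}{DMNO13}
\small
\bibitem[BD95]{BaezDolan} J.~Baez and J.~Dolan. Higher-dimensional algebra and topological quantum field theory. \emph{J. Math. Phys.} 36, 1995.
\bibitem[BBJ18]{BBJ} D.~Ben-Zvi, A.~Brochier and D.~Jordan. Quantum character varieties and braided module categories. \emph{Selecta Math.} 24, 2018.
\bibitem[BD13]{BoDr} M.~Boyarchenko and V.~Drinfeld. A duality formalism in the spirit of Grothendieck and Verdier. \emph{Quantum Topol.} 4, 2013.
\bibitem[BJS21]{BJS} A.~Brochier, D.~Jordan and N.~Snyder. On dualizability of braided tensor categories. \emph{Compos. Math.} 157, 2021.
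\bibitem[BJSS21]{BJSS} A.~Brochier, D.~Jordan, P.~Safronov and N.~Snyder. Invertible braided tensor categories. \emph{Algebr. Geom. Topol.} 21, 2021.
\bibitem[CGPW16]{CGPW} S.~Cui, C.~Galindo, J.~Plavnik and Z.~Wang. On gauging symmetry of modular categories. \emph{Comm. Math. Phys.} 348, 2016.
\bibitem[DMNO13]{DMNO} A.~Davydov, M.~M\"uger, D.~Nikshych and V.~Ostrik. The Witt group of non-degenerate braided fusion categories. \emph{J. Reine Angew. Math.} 677, 2013.
\bibitem[DNO13]{DNO} A.~Davydov, D.~Nikshych and V.~Ostrik. On the structure of the Witt group of braided fusion categories. \emph{Selecta Math.} 19, 2013.
\bibitem[D\'ec22]{Decoppet} T.~D\'ecoppet. Drinfeld centers and Morita equivalence classes of fusion 2-categories. arXiv:2211.04917.
\bibitem[DHJ$^+$24]{F2C} T.~D\'ecoppet, P.~Huston, T.~Johnson-Freyd, D.~Nikshych, D.~Penneys, J.~Plavnik, D.~Reutter and M.~Yu. The classification of fusion 2-categories. arXiv:2411.05907.
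\bibitem[DSPS20]{DSPS} C.~Douglas, C.~Schommer-Pries and N.~Snyder. Dualizable tensor categories. \emph{Mem. Amer. Math. Soc.} 268, 2020.
\bibitem[DGNO10]{DGNO} V.~Drinfeld, S.~Gelaki, D.~Nikshych and V.~Ostrik. On braided fusion categories I. \emph{Selecta Math.} 16, 2010.
\bibitem[ENO04]{ENO04} P.~Etingof, D.~Nikshych and V.~Ostrik. An analogue of Radford's $S^4$ formula for finite tensor categories. \emph{Int. Math. Res. Not.}, 2004.
\bibitem[ENO05]{ENO05} P.~Etingof, D.~Nikshych and V.~Ostrik. On fusion categories. \emph{Ann. of Math.} 162, 2005.
\bibitem[ENO10]{ENO10} P.~Etingof, D.~Nikshych and V.~Ostrik. Fusion categories and homotopy theory. \emph{Quantum Topol.} 1, 2010.
\bibitem[FST26]{FST} D.~Freed, C.~Scheimbauer and C.~Teleman. Fully local Reshetikhin--Turaev theories. arXiv:2601.05518.
\bibitem[GS18]{GS} O.~Gwilliam and C.~Scheimbauer. Duals and adjoints in higher Morita categories. arXiv:1804.10924.
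\bibitem[HSS26]{HSS} B.~Ha\"ioun, W.~Stewart and F.~Sytilidis. String nets for twisted pivotal categories. arXiv:2605.28650.
\bibitem[Hal21]{Halbig} S.~Halbig. Generalized Taft algebras and pairs in involution. \emph{Comm. Algebra} 49, 2021.
\bibitem[Hau17]{Haugseng} R.~Haugseng. The higher Morita category of $E_n$-algebras. \emph{Geom. Topol.} 21, 2017.
\bibitem[JFR24]{JFR} T.~Johnson-Freyd and D.~Reutter. Minimal nondegenerate extensions. \emph{J. Amer. Math. Soc.} 37, 2024.
\bibitem[JFS17]{JFS} T.~Johnson-Freyd and C.~Scheimbauer. (Op)lax natural transformations, twisted quantum field theories, and ``even higher'' Morita categories. \emph{Adv. Math.} 307, 2017.
\bibitem[Lur09]{Lurie} J.~Lurie. On the classification of topological field theories. In \emph{Current Developments in Mathematics 2008}, International Press, 2009.
\bibitem[Lur17]{HA} J.~Lurie. \emph{Higher Algebra}. 2017.
\bibitem[MW23]{MW} L.~M\"uller and L.~Woike. Cyclic framed little disks algebras, Grothendieck--Verdier duality and handlebody group representations. \emph{Q. J. Math.} 74, 2023.
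\bibitem[Sch14]{Scheimbauer} C.~Scheimbauer. \emph{Factorization homology as a fully extended topological field theory}. PhD thesis, ETH Z\"urich, 2014.
\bibitem[SP14]{SP} C.~Schommer-Pries. Dualizability in low-dimensional higher category theory. In \emph{Topology and Field Theories}, Contemp. Math. 613, 2014.
\bibitem[Ser97]{Serre} J.-P.~Serre. \emph{Galois Cohomology}. Springer, 1997.
\bibitem[Shi16]{Shimizu} K.~Shimizu. Pivotal structures of the Drinfeld center of a finite tensor category. arXiv:1608.05905.
\bibitem[Ste23]{Stefanich} G.~Stefanich. Classification of fully dualizable linear categories. arXiv:2307.16337.
\bibitem[Tac20]{Tachikawa} Y.~Tachikawa. On gauging finite subgroups. \emph{SciPost Phys.} 8, 2020.
\bibitem[WWW18]{WWW} J.~Wang, X.-G.~Wen and E.~Witten. Symmetric gapped interfaces of SPT and SET states: systematic constructions. \emph{Phys. Rev. X} 8, 2018.
\end{thebibliography}

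\end{document}
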